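\documentclass[11pt,amsmath,amssymb,prd,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Lm}{\mathcal{L}_m}
\newcommand{\fL}{f_{\mathcal{L}}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{G\"odel-type universes and causality in $f(R,\mathcal{L}_m,\phi,X)$ gravity for an arbitrary function $f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The G\"odel-type solutions of $f(R,\Lm,\phi,X)$ gravity have so far been obtained for a linear function $f$ and a scalar field of prescribed form. Here they are determined for arbitrary $f$ with $f_R>0$, and no assumption is made on the coordinate dependence of $\phi$, $f_R$, the density or the pressure. For a comoving perfect fluid, it is proved that the fields can vary only along the rotation axis, with exactly one exception. The exception is a new solution with $m^2=\Omega^2$, in which $\phi$ depends on time and $f_R$ varies exponentially across the axis. It follows that closed timelike curves occur if and only if $(\rho+p)\,\partial f/\partial\Lm>0$, whatever the sign of the scalar kinetic term. When all couplings have their standard signs and $\rho+p\geq0$, the possible values of $m^2/\Omega^2$ form exactly the set $\{1\}\cup[2,4]$, and the G\"odel metric requires a constant $\phi$. For a scalar matter source aligned with the axis, the causal limit $m^2=4\Omega^2$ is shown to be compulsory for every $f$ and every configuration of $\phi$.
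\end{abstract}

\maketitle

\section{Introduction}

General Relativity accounts for gravitational phenomena over a very wide range of scales, but the accelerated expansion of the Universe and the lack of a quantum description continue to motivate its extensions \cite{Clifton}. Common proposals replace the Ricci scalar in the action by a function $f(R)$ \cite{DeFelice}, couple curvature to the matter Lagrangian \cite{Bertolami}, or add a scalar field. All three are contained in the $f(R,\Lm,\phi,X)$ theory of Harko, Lobo and Minazzoli \cite{HLM}, where $X=g^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi$.

A classical test of such a theory is whether it admits closed timelike curves (CTCs). G\"odel's rotating universe \cite{Godel} shows that General Relativity does. It belongs to the family of homogeneous G\"odel-type metrics, which are labelled by the vorticity $\Omega$ and a parameter $m^2$, and which contain CTCs precisely when $m^2<4\Omega^2$. Rebou\c{c}as and Tiomno found that a scalar field linear in the axial coordinate $z$ supports the causal limit $m^2=4\Omega^2$ \cite{RT}. The family was later examined in string theory \cite{BD}, $f(R)$ gravity \cite{RS}, Brans--Dicke theory \cite{Agudelo} and an additive $f(R,\phi,X)$ model \cite{GS}, with scalar fields taken to depend on $z$ or on $t$ alone.

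Evangelista, Silva, Moretti and Santos \cite{Source} began the study of these metrics in $f(R,\Lm,\phi,X)$ gravity. For $f=R+\Lm+\lambda X/2$ and $\phi$ linear in $z$, they found that the G\"odel metric is incompatible with the scalar sector, that a perfect fluid gives $m^2-2\Omega^2=-\lambda\phi'^2/2$, and that a scalar source gives $m^2=4\Omega^2$. Nonlinear functions $f$ were left open. Subsequent work has applied a particular form of $f$ to other spacetimes with CTCs \cite{AS,AAS}. Recently, Shermatov, Abdullaev and Bardiev \cite{Shermatov} proved without any ansatz that $\phi=\phi(z)$ on G\"odel-type backgrounds in scalar--Gauss--Bonnet gravity. There the transverse field equations are algebraic in $\nabla\phi$. In the theory considered here they also contain the Hessian of $f_R$, which is an unknown function on spacetime, so that argument is not sufficient.

In the present work, the problem of Ref.~\cite{Source} is solved for arbitrary $f$ and arbitrary $\phi$, in all three classes of G\"odel-type metrics and for both of its matter sources. The method is to impose the integrability conditions of the field equations on the level sets of $\phi$. For a comoving fluid, the dependence on $z$ alone turns out to be forced except at $m^2=\Omega^2$, where one further branch exists. This classification yields a necessary and sufficient condition for CTCs that is valid for the whole class of theories.

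The paper has the following structure. Section~\ref{II} presents the field equations. In Sec.~\ref{III}, the G\"odel metric is examined and the solutions are constructed explicitly. In Sec.~\ref{IV}, the classification is proved for general G\"odel-type metrics and its consequences for causality are derived. Section~\ref{V} contains the conclusions.

\section{Field equations of $f(R,\mathcal{L}_m,\phi,X)$ gravity}\label{II}

In this section, the field equations are put in a form that does not require a choice of $f$. The signature is $(+,-,-,-)$, the conventions are those of Ref.~\cite{Source}, and $f$ and all fields are smooth. The action
\begin{equation}
S=\int d^4x\sqrt{-g}\,\{f(R,\Lm,\phi,X)+2\Lambda\}
\end{equation}
leads to \cite{HLM,Source}
\begin{gather}
f_RR_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f_R-\tfrac12(f-\fL\Lm+2\Lambda)g_{\mu\nu}
+f_X\nabla_\mu\phi\nabla_\nu\phi=\tfrac12\fL\tau_{\mu\nu},\label{metric}\\
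\nabla_\mu(f_X\nabla^\mu\phi)=\tfrac12f_\phi ,\label{scalar}
\end{gather}
where $\fL=\partial f/\partial\Lm$ and $\tau_{\mu\nu}=g_{\mu\nu}\Lm-2\,\partial\Lm/\partial g^{\mu\nu}$. General Relativity with a canonical scalar corresponds to $f=R+\Lm-X/2$. Accordingly, the inequalities
\begin{equation}
f_R>0,\qquad \fL>0,\qquad f_X<0 \label{signs}
\end{equation}
will be called the standard signs. They are imposed only where this is stated.

Two sources are considered, as in Ref.~\cite{Source}. The first is a comoving perfect fluid, with $\tau_{\mu\nu}=(\rho+p)u_\mu u_\nu-pg_{\mu\nu}$ and $u=\partial_t$. Here $\rho$ and $p$ are arbitrary functions on spacetime, and both usual choices $\Lm=\rho$ and $\Lm=-p$ are covered. The second is a matter scalar $\psi=\psi(z)$, with $\Lm=-\frac12(\nabla\psi)^2+\mathcal V(\psi)$ and $\tau_{\mu\nu}=\nabla_\mu\psi\nabla_\nu\psi+\Lm g_{\mu\nu}$.

Writing $F=f_R$ and $\kappa=-f_X$, Eq.~\eqref{metric} becomes
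\begin{equation}
FR_{\mu\nu}-\nabla_\mu\nabla_\nu F=\kappa\nabla_\mu\phi\nabla_\nu\phi+w\,u_\mu u_\nu+e\,\nabla_\mu z\nabla_\nu z+\sigma g_{\mu\nu},\label{master}
\end{equation}
with
\begin{align}
\text{fluid:}\quad & w=\tfrac12\fL(\rho+p),\quad e=0,\quad \sigma=\tfrac12[f-\fL(\Lm+p)]+\Lambda-\Box F,\label{fluid}\\
\text{scalar:}\quad & w=0,\quad e=\tfrac12\fL\psi'^2,\quad \sigma=\tfrac12f+\Lambda-\Box F.\label{scal}
\end{align}
Although $R$ is constant on a G\"odel-type metric, $F$ need not be, since it also depends on $\Lm$, $\phi$ and $X$. The next section shows that this freedom produces solutions that are absent from the linear model.

\section{G\"odel metric}\label{III}

In this section, the source is a perfect fluid and the metric is written as
\begin{equation}
ds^2=\Big(dt+\frac{2\Omega}{m}e^{mx}dy\Big)^2-dx^2-e^{2mx}dy^2-dz^2 .\label{horo}
\end{equation}
For $m^2=2\Omega^2$ this is G\"odel's line element, up to a rescaling of the coordinates. It is useful to leave $m>0$ free. In the coframe $\theta^0=dt+(2\Omega/m)e^{mx}dy$, $\theta^1=dx$, $\theta^2=e^{mx}dy$, $\theta^3=dz$, the curvature is \cite{RT}
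\begin{equation}
R_{AB}=\mathrm{diag}(2\Omega^2,\,2\Omega^2-m^2,\,2\Omega^2-m^2,\,0),\qquad R=2(m^2-\Omega^2).\label{ricci}
\end{equation}

Consider first fields that depend on $z$ alone, which will be called \emph{axial}. The components $11$, $33$ and $00$ of Eq.~\eqref{master}, together with Eqs.~\eqref{fluid} and \eqref{scalar}, give
\begin{align}
F''&=(m^2-2\Omega^2)F+f_X\phi'^2,\label{ax1}\\
\fL(\rho+p)&=2(4\Omega^2-m^2)F,\label{ax2}\\
f-\fL(\Lm+p)+2\Lambda&=-2f_X\phi'^2,\qquad (f_X\phi')'=-\tfrac12f_\phi .\label{ax3}
\end{align}
Only Eq.~\eqref{ricci} and $\nabla_\mu\nabla_\nu z=0$ have been used, so these equations hold for every G\"odel-type metric. They contain the equations of Ref.~\cite{Source} and the Brans--Dicke dust equations of Ref.~\cite{Agudelo} as special cases.

An elementary fact will be used repeatedly: a positive concave function on the real line is constant. For the G\"odel metric, Eq.~\eqref{ax1} reads $F''=f_X\phi'^2$. If $F>0$ and $f_X<0$, then $F$ is constant and so is $\phi$. The sign of $f_X$ is essential here. For instance, the dilaton model $f=e^{-2\phi}(R+4X+2\Lambda_0)+\Lm$ with $\Lambda=0$ admits the G\"odel metric with
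\begin{equation}
\phi=qz,\qquad \rho=4\Omega^2e^{-2qz},\qquad p=0,\qquad \Lambda_0=-\Omega^2-2q^2,
\end{equation}
a solution of the type $\rho\propto F$ discussed in Ref.~\cite{Agudelo}.

Consider next $F=F(x)$ and $\phi=\phi(t)$. Then $d\phi=\dot\phi\,[\theta^0-(2\Omega/m)\theta^2]$, and the nonzero components of the Hessian are
\begin{equation}
\nabla_1\nabla_1F=F_{xx},\qquad \nabla_2\nabla_2F=mF_x,\qquad \nabla_0\nabla_2F=-\Omega F_x .
\end{equation}
Equation~\eqref{master} reduces to
\begin{gather}
\sigma=0,\qquad \kappa\dot\phi^2=-\tfrac12mF_x,\qquad w=2\Omega^2F-\kappa\dot\phi^2,\label{tr1}\\
F_{xx}=(2\Omega^2-m^2)F,\qquad (2\Omega^2-m^2)(F_x+mF)=0 .\label{tr2}
\end{gather}
For nonconstant $F$ there are two possibilities.

The first is the G\"odel metric with $F$ linear in $x$. It is realized by $f=R+(1+\xi R)\Lm+\lambda X/2$ with $\lambda<0$ and dust, $\Lm=\rho$. Direct substitution shows that all the field equations hold for
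\begin{equation}
m^2=2\Omega^2=\Lambda=1/\xi,\qquad \phi=vt,\qquad \lambda v^2=-2m^2,\qquad \rho=-2m^3x .\label{local}
\end{equation}
Thus the G\"odel metric can carry a time-dependent scalar field with the standard signs, in the half-space $x<0$. However, $F=1+\xi\rho$ cannot remain positive on the whole spacetime.

The second possibility is $F\propto e^{-mx}$, for which Eq.~\eqref{tr2} requires $m^2=\Omega^2$. Taking $\Omega>0$, one finds
\begin{equation}
m=\Omega,\qquad F=Ce^{-\Omega x},\qquad f_X\dot\phi^2=-\tfrac12\Omega^2F,\qquad \fL(\rho+p)=3\Omega^2F,\label{exc}
\end{equation}
together with $f-\fL(\Lm+p)+2\Lambda=0$ and Eq.~\eqref{scalar}. This will be called the \emph{exceptional} branch. An explicit global example is given by $f=\Lm(1+\xi R+\lambda X/2)$, with $\xi>0$, $\lambda<0$, $\Lambda=0$ and dust, $\Lm=\rho$:
\begin{equation}
m^2=\Omega^2=\frac{2}{3\xi},\qquad \phi=vt,\qquad \lambda v^2=-\frac23,\qquad \rho=\rho_0e^{-\Omega x},\quad\rho_0>0 .\label{example}
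\end{equation}
Indeed, $R=0$ and $X=-3v^2$, so that $\fL=2$, $F=\xi\rho$, $f_X=\lambda\rho/2$ and $f=\fL\rho$. These values satisfy Eq.~\eqref{exc}, and the standard signs hold everywhere. In both Eqs.~\eqref{local} and \eqref{example}, the currents $f_X\nabla^\mu\phi$ and $\rho u^\mu$ have only $t$ and $y$ components, which depend on $x$ alone. Hence Eq.~\eqref{scalar} and the conservation of particle number are satisfied. The Euler equation then follows from diffeomorphism invariance.

The configurations above were obtained from two special assumptions. In the next section, all assumptions on the coordinate dependence are removed.

\section{G\"odel-type metrics}\label{IV}

The homogeneous G\"odel-type metrics are \cite{RT}
\begin{equation}
ds^2=(dt+H\,d\varphi)^2-dr^2-D^2d\varphi^2-dz^2,\qquad \frac{H'}{D}=2\Omega,\qquad \frac{D''}{D}=m^2,
\end{equation}
where $\Omega\neq0$ and $m^2$ is any real number. Their curvature is given by Eq.~\eqref{ricci}. With a regular axis, $H/D=(2\Omega/m)\tanh(mr/2)$, continued analytically to $m^2\leq0$. If $m^2<4\Omega^2$, then $H^2>D^2$ somewhere, and there the $\varphi$ circles are CTCs. If $m^2\geq4\Omega^2$, then $g^{tt}=1-H^2/D^2>0$, so $t$ is a time function and there are no CTCs.

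Global statements refer to the simply connected homogeneous spacetime $M$. On it, the Riemannian metric $\hat g=\sum_A(\theta^A)^2$ built from the coframe $\theta^0=dt+Hd\varphi$, $\theta^1=dr$, $\theta^2=Dd\varphi$, $\theta^3=dz$ is homogeneous and therefore complete. Since $\partial_t$ and $\partial_z$ are Killing vectors, every geodesic of $g$ has constant $\hat g$-speed. Thus $M$ is geodesically complete.

\subsection*{Integrability conditions}

Units and orientation are chosen so that $\Omega=1$, and the constants
\begin{equation}
\beta=m^2-2,\qquad A=4-m^2,\qquad \gamma=2\beta-1,\qquad \delta=\beta+1=A+\gamma
\end{equation}
are introduced. The Levi-Civita connection is
\begin{equation}
\nabla\theta^0=\theta^1\otimes\theta^2-\theta^2\otimes\theta^1,\quad
\nabla\theta^1=\varpi\otimes\theta^2-\theta^2\otimes\theta^0,\quad
\nabla\theta^2=\theta^1\otimes\theta^0-\varpi\otimes\theta^1,
\end{equation}
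with $\varpi=D'd\varphi-\theta^0$. The structure equations are
\begin{equation}
d\theta^0=2\theta^1\wedge\theta^2,\quad d\theta^1=(\varpi+\theta^0)\wedge\theta^2,\quad
d\theta^2=-(\varpi+\theta^0)\wedge\theta^1,\quad d\varpi=\beta\,\theta^1\wedge\theta^2 .\label{struct}
\end{equation}
They keep this form when $(\theta^1,\theta^2)$ is rotated by an arbitrary function, which only changes $\varpi$ by an exact form. The directions $1$ and $2$ will be called transverse. Define
\begin{gather}
dF=T\theta^0+\nu+Z\,dz,\qquad \nu=U\theta^1+V\theta^2,\qquad N=U^2+V^2,\\
s=\sigma-\beta F,\qquad \mu=AF-w,\qquad \zeta=\sigma-e .\label{defs}
\end{gather}
Then Eq.~\eqref{master} reads
\begin{equation}
\nabla dF=(\mu-s)(\theta^0)^2+s\,[(\theta^1)^2+(\theta^2)^2]+\zeta\,dz^2-\kappa\,d\phi^2 .\label{hess}
\end{equation}

Let $\OO$ be the open set where $\kappa\neq0$ and the transverse gradient of $\phi$ is nonzero. On $\OO$, the coframe can be rotated so that
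\begin{equation}
d\phi=\chi\,\eta,\qquad \eta=\theta^1-a\,\theta^0-c\,dz,\qquad K\equiv\kappa\chi^2\neq0,
\end{equation}
where $a$, $c$ and $\chi$ are functions. Equation~\eqref{hess} becomes the first-order system
\begin{align}
dT&=(\mu-s)\theta^0+U\theta^2-V\theta^1+Ka\,\eta,\label{dT}\\
dU&=s\theta^1+T\theta^2+V\varpi-K\eta,\label{dU}\\
dV&=s\theta^2-T\theta^1-U\varpi,\label{dV}\\
dZ&=\zeta\,dz+Kc\,\eta .\label{dZ}
\end{align}
Taking the exterior derivative of the first three equations and using Eq.~\eqref{struct}, one obtains
\begin{align}
(d\mu-\alpha+A\nu)\wedge\theta^0+2\mu\,\theta^1\wedge\theta^2-K\eta\wedge\theta^2+d(Ka\eta)&=0,\label{I0}\\
\alpha\wedge\theta^1+\mu\,\theta^0\wedge\theta^2+Ka\,\eta\wedge\theta^2-d(K\eta)&=0,\label{I1}\\
\alpha\wedge\theta^2-\mu\,\theta^0\wedge\theta^1+K\eta\wedge(\varpi-a\theta^1)&=0,\label{I2}
\end{align}
where
\begin{equation}
\alpha=ds-T\theta^0-(\beta-1)\nu .
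\end{equation}

Consider first the complement of the closure of $\OO$. Wherever $\kappa\neq0$ in this region, $d\phi$ is a combination of $\theta^0$ and $dz$. The $\theta^1\wedge\theta^2$ component of $d^2\phi=0$ then shows that $d\phi\propto dz$, a step also used in Ref.~\cite{Shermatov}. Hence Eqs.~\eqref{dT}--\eqref{dV} and \eqref{I0}--\eqref{I2} hold with $K=0$. The $\theta^1\wedge\theta^2$ component of Eq.~\eqref{I0} gives $\mu=0$. Equations~\eqref{I1} and \eqref{I2} then give $\alpha=0$, and Eq.~\eqref{I0} gives $A\nu=0$. Therefore,
\begin{equation}
\mu=0,\qquad AN=0\qquad\text{outside }\overline{\OO}.\label{outside}
\end{equation}

Consider now $\OO$, and restrict Eqs.~\eqref{I0}--\eqref{I2} to a level set of $\phi$, on which $\eta=0$ and $\theta^1=a\theta^0+c\,dz$. The $dz\wedge\theta^2$ component of Eq.~\eqref{I0} gives $\mu c=0$. Then Eq.~\eqref{I2} gives $\alpha=\alpha_2\theta^2$ on the level set, and Eq.~\eqref{I1} gives $a\alpha_2=\mu$ and $c\alpha_2=0$. On an open set where $c\neq0$, it follows that $\mu=\alpha_2=0$, and Eq.~\eqref{I0} reduces to $AV=AcU=0$. If $A\neq0$, then $U=V=0$, and the $dz$ component of Eq.~\eqref{dU} gives $Kc=0$, which is a contradiction. Thus
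\begin{equation}
c=0\quad\text{at every point of $\OO$ where $A\neq0$ or $\mu\neq0$.}\label{czero}
\end{equation}

On an open set where $c=0$, the field $\phi$, the function $a$ and the rotated coframe are independent of $z$. By Eqs.~\eqref{dT}--\eqref{dV}, so are $T$, $U$, $V$, and then also $s$, $\mu$ and $K$. From here on, one-forms are expanded in the basis $(\theta^0,\eta,\theta^2)$, as in $\varpi=\varpi_0\theta^0+\varpi_1\eta+\varpi_2\theta^2$. For a function $h$, a comma denotes the corresponding component of $dh$. In particular, $h_{,0}$ and $h_{,2}$ are derivatives tangent to the level sets of $\phi$. The first-order system is
\begin{equation}
\begin{aligned}
F_{,0}&=T+aU, & F_{,1}&=U, & F_{,2}&=V,\\
T_{,0}&=\mu-s-aV, & T_{,1}&=Ka-V, & T_{,2}&=U,\\
U_{,0}&=as+V\varpi_0, & U_{,1}&=s-K+V\varpi_1, & U_{,2}&=T+V\varpi_2,\\
V_{,0}&=-aT-U\varpi_0,\quad & V_{,1}&=-T-U\varpi_1,\quad & V_{,2}&=s-U\varpi_2 .
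\end{aligned}\label{table}
\end{equation}
Since $\eta\wedge d\eta=0$, Eq.~\eqref{struct} gives
\begin{equation}
a_{,2}=2a^2-1-\varpi_0,\qquad d\eta=(\varpi_1-2a)\,\eta\wedge\theta^2-a_{,1}\,\eta\wedge\theta^0 .\label{frob}
\end{equation}
The components of Eqs.~\eqref{I0}--\eqref{I2} that will be needed are
\begin{gather}
\alpha_0=0,\qquad \alpha_1=-K\varpi_2,\qquad a\alpha_2=\mu,\qquad \mu=K(a^2-\varpi_0),\label{R1}\\
\mu_{,2}+AV-\alpha_2=2a\mu,\label{R2}\\
K_{,0}+Ka_{,1}=-a\alpha_1,\qquad \mu_{,1}+AU-(1-a^2)\alpha_1=Ka_{,0}.\label{R3}
\end{gather}
Equation~\eqref{R1} consists of Eq.~\eqref{I2} and the $\theta^0\wedge\theta^2$ component of Eq.~\eqref{I1}. Equation~\eqref{R2} is the $\theta^2\wedge\theta^0$ component of Eq.~\eqref{I0}. Equation~\eqref{R3} comes from the $\eta\wedge\theta^0$ components of Eqs.~\eqref{I1} and \eqref{I0}.

\subsection*{Perfect fluid}

For the fluid, $\zeta=s+\beta F$. Where $c=0$, Eq.~\eqref{dZ} implies $d\zeta\wedge dz=0$, so that
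\begin{equation}
ds=-\beta(T\theta^0+\nu),\qquad \alpha=-\delta T\theta^0-\gamma\nu .\label{ds}
\end{equation}
Equations~\eqref{R1} and \eqref{R2} become
\begin{gather}
\delta T+\gamma aU=0,\qquad K\varpi_2=\gamma U,\qquad \mu=-\gamma aV=K(a^2-\varpi_0),\label{F1}\\
\mu_{,2}+\delta V=2a\mu .\label{F2}
\end{gather}
The last two relations in Eq.~\eqref{F1} imply $U(a^2-\varpi_0)+aV\varpi_2=0$. With this identity and Eqs.~\eqref{table} and \eqref{frob}, the derivative of the first relation in direction $2$ is
\begin{equation}
(A+\gamma a^2)U+\gamma aT=0 .\label{F3}
\end{equation}
Eliminating $T$ between Eqs.~\eqref{F1} and \eqref{F3} leads to
\begin{equation}
AU(\delta+\gamma a^2)=0 .\label{key}
\end{equation}
Three cases must be examined, each on an open subset of $\OO$.

\emph{(i) $A\neq0$ and $U\neq0$.} Here $\delta=-\gamma a^2$. Since $\gamma$ and $\delta$ cannot both vanish, $\gamma\neq0$ and $a$ is locally constant. Thus $\varpi_0=2a^2-1$. Equation~\eqref{F3} gives $U=aT$, so $aT\neq0$. The relation $U_{,0}=aT_{,0}$ and Eq.~\eqref{F2} give, respectively,
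\begin{equation}
2as=(1-2\delta a^2)V,\qquad V_{,2}=aV .
\end{equation}
Moreover, $V_{,0}=-2a^3T\neq0$, so $V\neq0$ on a dense subset. Differentiating the first relation in direction $2$, with $s_{,2}=-\beta V$, yields $2\beta+1=2\delta a^2$. Multiplying by $\gamma$, one obtains
\begin{equation}
6\beta^2+4\beta+1=0,
\end{equation}
which has no real root. This case is impossible.

\emph{(ii) $U=0$ and $c=0$, with any $A$.} Equation~\eqref{F1} gives $\varpi_2=0$, and $U_{,2}=0$ then gives $T=0$. If $V$ vanished on an open set, the expressions for $V_{,2}$ and $U_{,1}$ would give $K=s=0$. Hence $V\neq0$ on a dense open subset. There, the conditions $T_{,1}=T_{,0}=U_{,0}=U_{,1}=0$ give
\begin{equation}
V=Ka,\quad s=-2\beta aV,\quad \varpi_0=2\beta a^2,\quad \varpi_1=\frac1a+2\beta a,\quad dV=-2\beta aV\theta^2 .\label{case2}
\end{equation}
By Eq.~\eqref{frob}, $a_{,2}=2(1-\beta)a^2-1$. The condition $s_{,2}=-\beta V$ then becomes
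\begin{equation}
\beta\,[(4-8\beta)a^2-3]=0 .
\end{equation}
If $\beta\neq0$, then $a$ is locally constant, and $a_{,2}=0$ also requires $2(1-\beta)a^2=1$. Therefore,
\begin{equation}
\beta=0,\qquad\text{or}\qquad \beta=-1\ \text{ and }\ a^2=\tfrac14 .\label{two}
\end{equation}

\emph{(iii) $A=0$, $\mu\neq0$ and $U\neq0$.} Now $\beta=2$ and $\gamma=\delta=3$. With $J=3/K$, Eqs.~\eqref{frob}, \eqref{ds} and \eqref{F1} give
\begin{equation}
T=-aU,\quad \mu=-3aV,\quad s_{,0}=0,\quad \varpi_2=JU,\quad \varpi_0=a^2+aJV,\quad a_{,2}=a^2-1-aJV .
\end{equation}
In particular, $aV\neq0$. From Eq.~\eqref{table}, $V_{,0}=-aJUV$ and $N_{,0}=2aU(s+aV)$. Equation~\eqref{F2} becomes
\begin{equation}
s=(a+2/a)V+JN .\label{G1}
\end{equation}
The derivatives of $T=-aU$ in directions $0$ and $1$ are
\begin{gather}
Ua_{,0}=(4a-a^3)V+(1-a^2)s-a^2JV^2,\label{G2}\\
Ua_{,1}+aV\varpi_1=V-as .\label{G3}
\end{gather}
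Since $\alpha_1=-3U$, Eq.~\eqref{R3} reads
\begin{equation}
J_{,0}=Ja_{,1}-aJ^2U,\qquad -Va_{,1}+aU\varpi_1=a_{,0}/J+(2a^2-1)U .\label{G4}
\end{equation}
Eliminating $\varpi_1$ and $a_{,1}$ from Eqs.~\eqref{G3} and \eqref{G4}, and using Eq.~\eqref{G1}, one finds
\begin{equation}
NJ_{,0}=JU[(4-a^2)V-2as]-Va_{,0}.
\end{equation}
The derivative of Eq.~\eqref{G1} in direction $0$ is therefore
\begin{equation}
0=(1-2/a^2)Va_{,0}-(2+a^2)JUV+NJ_{,0}+JN_{,0}=2V(JU-a_{,0}/a^2).
\end{equation}
Thus $a_{,0}=a^2JU$, and consequently $(aV)_{,0}=0$. Equations~\eqref{G1} and \eqref{G2} now give $(2a^2-1)s=6aV$. One more derivative in direction $0$ gives $a^3JUs=0$. Hence $s=0$ and $aV=0$, which is a contradiction.

These local results can now be assembled. Suppose first that $A=0$. By Eqs.~\eqref{outside} and \eqref{czero}, if $\mu$ were nonzero somewhere, case (ii) or case (iii) would occur on an open set. Both are excluded for $\beta=2$. Hence $\mu=0$, that is, $w=0$ everywhere.

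Suppose next that $A\neq0$ and $\OO$ is empty. Then $\mu=0$ and $\nu=0$ by Eq.~\eqref{outside}, and $d^2F=0$ gives $T=0$. Thus $F=F(z)$ and $f_X\,d\phi\wedge dz=0$, and Eqs.~\eqref{ax1} and \eqref{ax2} hold. If $f_X$ and $\fL$ do not vanish, then $\phi=\phi(z)$, and Eqs.~\eqref{ax1}--\eqref{ax3} show that the value of $f$ depends on $z$ alone, for either choice of $\Lm$. The same then holds for $\Lm$, $\rho$ and $p$.

Finally, suppose that $A\neq0$ and $\OO$ is not empty. By case (i), $U=0$ on $\OO$, so Eqs.~\eqref{case2} and \eqref{two} hold on a dense open subset of $\OO$. By Eq.~\eqref{outside}, that subset is also dense in $\{N\neq0\}$. On it, $d\ln N=-4\beta a\,\theta^2$ has $\hat g$-norm $0$ or $2$. By continuity this holds throughout $\{N\neq0\}$, so $N$ cannot tend to zero along a path of finite length. It follows that $N$ vanishes nowhere and that $\OO$ is dense in $M$.

If $\beta=0$, then $N$ is a positive constant. The transverse gradient of $F$ is a complete vector field along which $F$ changes at a constant nonzero rate, so $F$ takes both signs. This is the situation found in Eq.~\eqref{local}.

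If $\beta=-1$, the sign of $(\theta^1,\theta^2)$ can be chosen so that $a=-1/2$. Equation~\eqref{case2} gives $s=-V=K/2$ and $\varpi+\theta^0=-\theta^1$. Since $s^2=N$ vanishes nowhere, $\theta^2=-\nu/s$ extends smoothly to $M$, and by continuity
\begin{equation}
d\theta^2=0,\qquad d\theta^1=\theta^2\wedge\theta^1,\qquad ds=-s\,\theta^2,\qquad \kappa\,d\phi^2=2s\,(\theta^1+\tfrac12\theta^0)^2
\end{equation}
everywhere. These relations integrate to $\theta^2=dx$, $\theta^1=-e^xdy$, $\theta^0=dt+2e^xdy$ and $s=Ce^{-x}$. As $M$ is complete and simply connected, these are global coordinates, in which the metric is Eq.~\eqref{horo} with $m=\Omega=1$. The last relation becomes $\kappa\,d\phi^2=\frac12s\,dt^2$, so $\phi=\phi(t)$. Since $T=0$ and $\nu=ds$, one has $F=Ce^{-x}+F_1(z)$, and Eq.~\eqref{dZ} gives $F_1''=-F_1$. If $F>0$, the limit $x\to\infty$ forces $F_1\geq0$, and hence $F_1=0$ and $C>0$. This is the exceptional branch. With $\Omega$ restored, the following has been proved.

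\medskip
\noindent\textbf{Theorem 1.} \emph{Let $f$ be arbitrary, and let a G\"odel-type metric solve Eq.~\eqref{metric} on $M$ with a comoving perfect fluid and $f_R>0$. Then exactly one of the following holds.}
\begin{enumerate}
\item[(a)] \emph{$m^2\neq4\Omega^2$, $f_R=F(z)$, $f_X\,d\phi\wedge dz=0$, and Eqs.~\eqref{ax1} and \eqref{ax2} hold. If $f_X$ and $\fL$ do not vanish, then $\phi$, $\rho$ and $p$ depend on $z$ alone.}
\item[(b)] \emph{$m^2=\Omega^2$ and, up to an isometry, $\phi=\phi(t)$ and the solution is given by Eqs.~\eqref{horo} and \eqref{exc}.}
\item[(c)] \emph{$m^2=4\Omega^2$ and $\fL(\rho+p)=0$ everywhere.}
\end{enumerate}

Positivity and completeness were used only for $m^2=\Omega^2$ and $m^2=2\Omega^2$. For all other values of $m^2$, the result is local and holds for any sign of $f_R$.

In each of the three alternatives, $\fL(\rho+p)$ has the sign of $4\Omega^2-m^2$ at every point. This gives the causality criterion.

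\medskip
\noindent\textbf{Corollary 1.} \emph{A solution as in Theorem 1 contains CTCs if and only if $\fL(\rho+p)>0$.}
\medskip

No condition on $f_X$ is involved. In particular, the causal fluid solution $m^2=4\Omega^2$ of Ref.~\cite{Source} has $\rho+p=0$. Its fluid only shifts $\Lambda$, and the solution is that of Rebou\c{c}as and Tiomno.

Now impose the standard signs and $\rho+p\geq0$. Then $m^2\leq4\Omega^2$. In alternative (a), if $m^2\leq2\Omega^2$, Eq.~\eqref{ax1} makes $F$ concave and hence constant, which forces $m^2=2\Omega^2$ and $\phi'=0$. Conversely, the linear model of Ref.~\cite{Source} with $\lambda<0$ realizes every value $2\Omega^2\leq m^2\leq4\Omega^2$, and Eq.~\eqref{example} realizes $m^2=\Omega^2$.

\medskip
\noindent\textbf{Corollary 2.} \emph{Among all theories and all comoving-fluid solutions on $M$ with the signs \eqref{signs} and $\rho+p\geq0$, the values that occur are exactly}
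\begin{equation}
m^2/\Omega^2\in\{1\}\cup[2,4].
\end{equation}
\emph{For the G\"odel metric, $m^2=2\Omega^2$, both $\phi$ and $f_R$ are constant.}

\subsection*{Scalar source}

Let the matter now be the scalar $\psi(z)$, so that $\mu=AF$. Suppose that $A\neq0$, and work on an open set where $F\neq0$. By Eq.~\eqref{outside}, it may be taken inside $\OO$, and $c=0$ there. Since $\mu$ is independent of $z$, so is $F$. Thus $\zeta=0$, and Eqs.~\eqref{scal} and \eqref{defs} give
\begin{equation}
s=\tfrac12\fL\psi'^2-\beta F .
\end{equation}
Equation~\eqref{R1} gives $a\neq0$ and $\alpha_2=AF/a$. Equation~\eqref{R2} then gives
\begin{equation}
V=bF\neq0,\qquad\text{where}\qquad b=a+\frac1{2a},\qquad \tilde b\equiv a\frac{db}{da}=a-\frac1{2a}.\label{S1}
\end{equation}

On a surface of constant $\phi$ and $z$, the arguments $R$, $\Lm$ and $\phi$ of $f$ are fixed, so $F$ and $s$ are functions of $X$ alone. Since $F_{,2}=V\neq0$, it follows that
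\begin{equation}
X_{,2}\neq0\label{X2}
\end{equation}
and that $s$ is locally a function of $F$ on that surface. From the definition of $\alpha$,
\begin{equation}
\frac{ds}{dF}=\frac{s_{,2}}{V}=\beta-1+\frac{A}{ab}.
\end{equation}
Because $ab=a^2+\frac12$, the function $a$ is also a function of $F$ there, so $a_{,0}=a_{,2}F_{,0}/V$. The condition $\alpha_0=0$ now gives $F_{,0}=abT$, that is, $U=\tilde bT$. The derivative $V_{,0}$ can be computed from Eq.~\eqref{S1} and from Eq.~\eqref{table}, and the two results must agree:
\begin{equation}
T(ab^2+\tilde b\,a_{,2})=-T(a+\tilde b\,\varpi_0).
\end{equation}
By Eq.~\eqref{frob}, $a_{,2}+\varpi_0=2a\tilde b$. Hence $aT(1+b^2+2\tilde b^2)=0$, and so $T=U=0$.

The conditions $T_{,0}=T_{,1}=U_{,0}=U_{,1}=0$ then give
\begin{equation}
s=(A-ab)F,\qquad V=Ka,\qquad \varpi_0=a^2-\frac{aA}{b},\qquad \varpi_1=\frac{1+\varpi_0}{a}.
\end{equation}
With Eq.~\eqref{frob}, the relation $V_{,2}=s$ becomes
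\begin{equation}
3(4a^4+1)(2a^2+1)=8Aa^2 .
\end{equation}
Thus $a$ is locally constant, which implies $\varpi_0=2a^2-1$ and $\varpi_1=2a$. By Eq.~\eqref{frob}, the $\eta\wedge\theta^2$ component of $d(\chi\eta)=0$ gives $\chi_{,2}=0$. Since $X=\chi^2(a^2-1)$, one finds $X_{,2}=0$, in contradiction with Eq.~\eqref{X2}. This proves the following statement.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $f$ and $\phi$ be arbitrary, and let the matter be a scalar field $\psi(z)$ with any potential. If a G\"odel-type metric solves Eq.~\eqref{metric} on an open set where $f_R\neq0$, then $m^2=4\Omega^2$.}

\subsection*{Other sources}

Part of the above conclusions extends to any matter, including a tilted fluid. In General Relativity, the null energy condition is known to imply $m^2\leq4\Omega^2$ \cite{Li,Geng}. A variable $F$ can be handled by the familiar concavity argument on complete null geodesics. Take a null geodesic with affine parameter $\ell$ and tangent $k$, such that $\theta^0(k)=1$ and $dz(k)=0$. Both conditions are preserved along it. Contracting Eq.~\eqref{metric} with $k^\mu k^\nu$ gives
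\begin{equation}
\frac{d^2F}{d\ell^2}=(4\Omega^2-m^2)F+f_X\Big(\frac{d\phi}{d\ell}\Big)^2-\frac12\fL\tau_{\mu\nu}k^\mu k^\nu .
\end{equation}
Assume that $F>0$, $f_X\leq0$ and $\fL\tau_{\mu\nu}k^\mu k^\nu\geq0$. If $m^2\geq4\Omega^2$, all three terms are nonpositive. Then $F$ is concave and positive on a complete geodesic, so it is constant and each term vanishes. The vectors $k$ span the tangent space of each slice of constant $z$, which gives the last result.

\medskip
\noindent\textbf{Proposition.} \emph{If $f_R>0$ and $f_X\leq0$ on $M$, and $\fL\tau_{\mu\nu}$ obeys the null energy condition, then $m^2\leq4\Omega^2$. In the case of equality, $f_R=F(z)$ and $f_X\,d\phi\wedge dz=0$, and a perfect-fluid source must have $\fL(\rho+p)=0$ whatever its velocity.}
\medskip

In particular, under the standard signs, the solutions on $M$ in alternative (c) of Theorem 1 and in Theorem 2 also have $\phi=\phi(z)$ and $f_R=F(z)$.

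\section{Conclusions}\label{V}

The G\"odel-type solutions of $f(R,\Lm,\phi,X)$ gravity have been analyzed for an arbitrary function $f$ and with no ansatz for $\phi$. For a comoving fluid with $f_R>0$ and $\fL(\rho+p)\neq0$, the classification is complete. Either the fields vary only along the rotation axis, and the problem reduces to ordinary differential equations, or the solution lies on the exceptional branch at $m^2=\Omega^2$. The latter cannot be found if $f_R$ is taken to be constant or if $\phi$ is taken to depend on $z$.

Each of the three conclusions obtained for the linear model in Ref.~\cite{Source} now has a general form. First, the G\"odel metric excludes a nonconstant $\phi$ in every theory with the standard signs, provided these hold on the whole spacetime. The examples of Sec.~\ref{III} show that this fails if $f_X>0$ or if only a half-space is considered. Second, a comoving fluid produces CTCs if and only if $\fL(\rho+p)>0$. Therefore, as long as $f_R$ and $\fL$ are positive, no choice of scalar sector can make a G\"odel-type universe filled with an ordinary comoving fluid causal. Third, an axial scalar source forces the causal limit $m^2=4\Omega^2$ for every $f$ and every $\phi$.

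Some questions remain open. Tilted fluids are constrained by the Proposition but have not been classified. At $m^2=4\Omega^2$, where $\fL(\rho+p)$ must vanish, the configurations of $\phi$ have been shown to be axial only for $f_X<0$. Finally, the signs \eqref{signs} do not by themselves guarantee stability, and the perturbations of the exceptional solution have not been studied.

\end{document}
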